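\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{A short proof of a linear bound on the number of perfect
matchings in cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Esperet, Kr\'al', \v{S}koda and \v{S}krekovski proved that the number
of perfect matchings of an $n$-vertex cubic bridgeless graph is at
least $3n/4-10$. We give a short proof, which yields $3n/4-9$.
\end{abstract}

\section{Introduction}

This paper concerns lower bounds on the number of perfect matchings of
a cubic bridgeless graph of order $n$, possibly with parallel edges.
Edmonds, Lov\'asz and Pulleyblank~\cite{ELP} obtained the bound
$n/4+2$ from the dimension of the perfect matching polytope. Kr\'al',
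Sereni and Stiebitz~\cite{KSS} raised it to $n/2$, using a
classification of extremal cubic bricks. The dimension never exceeds
$n/2+1$, and the first bound to go substantially beyond it appeared
in~\cite{EKSS}:

\begin{theorem}[Esperet, Kr\'al', \v{S}koda and \v{S}krekovski, 2010]
\label{thm-EKSS}
If $G$ is a cubic bridgeless graph of order $n$, then $G$ has at least
$3n/4-10$ perfect matchings.
\end{theorem}

A superlinear bound followed~\cite{EKK}. Esperet, Kardo\v{s}, King,
Kr\'al' and Norine~\cite{EKKKN} then proved the bound $2^{n/3656}$,
settling a conjecture of Lov\'asz and Plummer. These results imply
Theorem~\ref{thm-EKSS} only for large graphs: for instance,
$2^{n/3656}<3n/4-10$ whenever $16\le n\le 50000$.

The proof in~\cite{EKSS} has one stage for each of the cyclic
edge-connectivities five, four, three and two. It analyzes the brick
and brace decompositions of several classes of nearly cubic graphs,
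classifies the graphs without a suitable $3$-edge-cut, and runs a
separate induction for the graphs built from $K_4$ by expanding
vertices into triangles. It also relies on the theorem of~\cite{KSS}
and on Voorhoeve's bound for bipartite graphs~\cite{V}. Later results
of Kothari, de Carvalho, Lucchesi and Little~\cite{KCLL} allow
cyclically $4$-edge-connected graphs to be handled like cyclically
$5$-edge-connected ones, but they do not cover $3$-edge-cuts.

We avoid all of this by leaving the class of cubic graphs. A short
induction shows that every matching covered graph with $n$ vertices,
$d$ of which have degree two, has at least $n/2-d$ perfect matchings.
If an edge $e$ of a $3$-edge-connected cubic graph $G$ lies in no
non-trivial $3$-edge-cut, then $G-e$ becomes matching covered after
the deletion of at most one more edge. Hence at least $n/2-4$ perfect
matchings avoid $e$, whatever the other cuts of $G$ look like. A
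minimal side of a $3$-edge-cut contains three such edges that share a
vertex or form a triangle, and summing over them gains a factor of
$3/2$. The results we quote without proof are the theorems of Hall and
Tutte, the ear decomposition of bipartite graphs, and the dimension
bound of~\cite{ELP} for a single brick, which is also used
in~\cite{EKSS}.

Several ideas come from earlier work. The summation over the three
edges at a vertex and the treatment of $2$-edge-cuts are taken
from~\cite{EKSS}. Matching double-covered graphs are exploited in
both~\cite{KSS} and~\cite{EKSS}. Lemma~\ref{lm-edge} extends a lemma
proved for cyclically $5$-edge-connected graphs in~\cite{EKSS} and for
cyclically $4$-edge-connected bricks in~\cite{KCLL}. The sources of
Lemma~\ref{lm-bip} are given before its statement.

The bound for matching covered graphs is proved in
Sections~\ref{sec-bip} and~\ref{sec-mc}. We apply it to
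$3$-edge-connected cubic graphs in Section~\ref{sec-3}, and obtain
Theorem~\ref{thm-EKSS}, with $9$ in place of $10$, in
Section~\ref{sec-2}.

\section{Notation}

Graphs may have parallel edges but no loops. For $X\subseteq V(G)$, we
write $G[X]$ for the subgraph induced by $X$, $G\setminus X$ for the
graph obtained by deleting $X$, and $G/X$ for the graph obtained by
identifying the vertices of $X$ and discarding loops. Deletion of an
edge $e$ is written $G-e$. For $\varnothing\ne X\subsetneq V(G)$, the
\emph{edge-cut} $\delta(X)$ consists of the edges with exactly one end
in $X$. Its \emph{sides} are $X$ and $V(G)\setminus X$, and it is
\emph{trivial} if one of them is a single vertex. In a cubic graph,
$|\delta(X)|$ and $|X|$ have the same parity. As in~\cite{EKSS},
\emph{bridgeless} means $2$-edge-connected.

Let $m(G)$ be the number of perfect matchings of $G$, and $m(G,e)$ the
number of those containing $e$. A connected graph with at least one
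edge is \emph{matching covered} if $m(G,e)\ge1$ for all edges $e$, and
\emph{matching double-covered} if $m(G,e)\ge2$ for all edges $e$. If
an edge $e$ of a matching covered graph $G$ has an end of degree at
least three, then the other edges at that end show that $m(G-e)\ge2$.

By Tutte's theorem, a graph of even order with no perfect matching has
a vertex set $S$ whose deletion leaves at least $|S|+2$ components of
odd order. If the deletion of $S$ and of two edges from a cubic
bridgeless graph leaves $q$ odd components, then $3q\le3|S|+4$, and so
$q\le |S|+1$. This gives the well-known fact~\cite{P} that any two
edges of a cubic bridgeless graph are avoided by some perfect
matching. In particular, such a graph is matching covered.

\subsection{Two reductions}

Let $H$ be a matching covered graph with at least four vertices. Each
vertex $v$ has two distinct neighbors: if $x$ were its only neighbor,
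an edge from $x$ to a third vertex would lie in no perfect matching.
Suppose that $v$ has degree two, with neighbors $x$ and $y$. These are
non-adjacent, since no perfect matching could contain an edge $xy$. To
\emph{bicontract} $v$ is to delete it and identify $x$ with $y$. The
new vertex has degree $\deg x+\deg y-2$, which equals two only if
$\deg x=\deg y=2$. Dropping the edge at $v$ is a bijection from the
perfect matchings of $H$ to those of the new graph. We record the
consequences.

\begin{observation}
\label{obs-bicontract}
Bicontraction produces a matching covered graph with the same number
of perfect matchings. It removes two vertices and two edges, decreases
the number of vertices of degree two, and keeps a bipartite graph
bipartite.
\end{observation}

Next, let $S$ be a non-empty stable set in a graph $H$ such that
$H\setminus S$ has exactly $s=|S|$ components, all of odd order, with
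vertex sets $X_1,\dots,X_s$. The \emph{frame} is the bipartite graph
obtained by contracting each $X_i$ to a vertex, and the \emph{pieces}
are the graphs $H_i=H/(V(H)\setminus X_i)$. A perfect matching of $H$
meets each of the $s$ disjoint cuts $\delta(X_i)$ and has only $s$
edges incident with $S$, so it meets each of them exactly once. This
yields the following.

\begin{observation}
\label{obs-frame}
Choosing a perfect matching of $H$ amounts to choosing a perfect
matching $M$ of the frame and, for each $i$, a perfect matching of
$H_i$ containing the edge of $M\cap\delta(X_i)$. In particular, $H$ is
matching covered if and only if the frame and all the pieces are.
\end{observation}

\subsection{Bicritical graphs}

A graph $H$ with at least four vertices is \emph{bicritical} if
$H\setminus\{x,y\}$ has a perfect matching for all distinct vertices
$x$ and $y$. The $3$-vertex-connected bicritical graphs are known as
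\emph{bricks}. We need the following result from~\cite{ELP}.

\begin{theorem}[Edmonds, Lov\'asz and Pulleyblank, 1982]
\label{thm-ELP}
The perfect matching polytope of a brick $H$ has dimension
$|E(H)|-|V(H)|$. Consequently, $m(H)\ge|E(H)|-|V(H)|+1$.
\end{theorem}

We use it only through a known corollary (see~\cite{ELP,LP}), whose
derivation we include.

\begin{corollary}
\label{cor-bicritical}
Every bicritical graph $H$ of order $n$ satisfies $m(H)\ge n/2+1$.
\end{corollary}

\begin{proof}
We use induction on $n$. A brick has at least $3n/2$ edges, so
Theorem~\ref{thm-ELP} gives the bound for bricks. Otherwise, there are
vertices $x,y$ and a partition of the remaining vertices into
non-empty sets $C_1,C_2$ with no edge between them. Both sets have
even size, as $H\setminus\{x,y\}$ has a perfect matching.

Let $H_i$ be $H[C_i\cup\{x,y\}]$, modified so that $x$ and $y$ are
joined by exactly one edge $e_i$. For distinct $u,v\in V(H_i)$, a
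perfect matching of $H\setminus\{u,v\}$ matches both or neither of
$x,y$ into $C_{3-i}$. Using $e_i$ in the first case, we get a perfect
matching of $H_i\setminus\{u,v\}$. Thus $H_i$ is bicritical, and the
numbers $a_i=m(H_i,e_i)$ and $b_i=m(H_i-e_i)$ are positive. The orders
of $H_1$ and $H_2$ sum to $n+2$, so
\[
m(H)\ge a_1b_2+a_2b_1\ge m(H_1)+m(H_2)-2\ge n/2+1.\qedhere
\]
\end{proof}

\section{Bipartite graphs}
\label{sec-bip}

In this section we bound the number of perfect matchings of a frame.
The method, deleting an edge and bicontracting, goes back to
Voorhoeve~\cite{V} and was developed for matching covered graphs by de
Carvalho, Lucchesi and Murty~\cite{CLM}. For minimum degree at least
three, Feng and Zhou~\cite[Lemma~2.8]{FZ} proved the inequality below
without the term $+1$. We will need that term.

\begin{lemma}
\label{lm-bip}
Let $B$ be a bipartite matching covered graph with $2s$ vertices, $d$
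of which have degree two. If $B$ is not $K_{3,3}$, then
\[
m(B)\ge|E(B)|-s-d+1.
\]
\end{lemma}

\begin{proof}
We use induction on $|E(B)|$. If $s=1$, then $m(B)=|E(B)|$, so let
$s\ge2$.

If $d>0$, bicontract a vertex. Observation~\ref{obs-bicontract} and
induction give the bound unless the new graph is $K_{3,3}$. In that
case the two identified vertices had degrees two and three. Thus
$d\ge2$, and $m(B)=6\ge11-4-d+1$.

Now let $B$ have minimum degree at least three. We choose an edge
$g=xy$ such that $B-g$ is matching covered. If $B$ has parallel edges,
let $g$ be one of them. Otherwise we use the ear decomposition
theorem~\cite[Section~4.1]{LP}: a bipartite matching covered graph can
be built from a single edge by repeatedly adding a path of odd length
with old ends and new inner vertices, so that all the intermediate
graphs are matching covered. As $d=0$, the last path is a single edge,
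and we take it as $g$.

If $B-g$ is $K_{3,3}$, then $m(B)=8$, as required. Otherwise induction
gives $m(B-g)\ge|E(B)|-s-j$, where $j$ is the number of ends of $g$
that have degree three in $B$. Let $F=B\setminus\{x,y\}$. Since
$m(B)=m(B-g)+m(F)$, we are done if $m(F)\ge j+1$.

As $B$ is matching covered, $F$ has a perfect matching $M$. This
settles the case $j=0$. Direct the edges of $F$ outside $M$ from one
color class to the other, and contract the edges of $M$. Call the
resulting digraph $D$. Its directed cycles, loops included, are the
$M$-alternating cycles of $F$, and each gives a different perfect
matching of $F$ other than $M$.

By the choice of $g$, an end of $g$ of degree three sends at most one
edge to each vertex of $F$. So if $j\ge1$, all the vertices in one
color class of $F$ have degree at least two in $F$. Then all the
out-degrees or all the in-degrees of $D$ are positive. Hence $D$ has a
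directed cycle $Z$, and $m(F)\ge2$.

We are left with the case $j=2$ and $m(F)=2$. Here all in-degrees and
out-degrees are positive, and $Z$ is the only directed cycle. Walking
forwards or backwards from any arc therefore leads to $Z$. Thus every
arc lies on a closed directed walk, and hence on a directed cycle. So
$D=Z$, which means that $F$ is a cycle, and each vertex of $F$ must be
adjacent to $x$ or $y$. If $B$ is simple, then $F$ has length four and
$B$ is $K_{3,3}$, which is excluded. Otherwise each of $x,y$ sends at
most one edge to $F$. Then $B$ is a $4$-cycle with two opposite edges
doubled, and $m(B)=5=|E(B)|-s+1$.
\end{proof}

Note that $K_{3,3}$ misses the bound by exactly one, and that it is
matching double-covered.

\section{Matching covered graphs}
\label{sec-mc}

We now extend the bound $n/2$ of~\cite{KSS} from cubic graphs to all
matching covered graphs of minimum degree at least three.

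\begin{theorem}
\label{thm-mc}
Let $H$ be a matching covered graph of order $n$ with minimum degree
at least three. Then $m(H)\ge n/2$. If $H$ is not matching
double-covered, then $m(H)\ge n/2+1$.
\end{theorem}

\begin{proof}
We use induction on $n$. If $n=2$, then $m(H)\ge3$. By
Corollary~\ref{cor-bicritical}, we may assume that $n\ge4$ and that
$H$ is not bicritical.

Suppose first that $H$ has a $2$-edge-cut $\{e,f\}$ with sides of odd
size. Each side has at least three vertices, and each perfect matching
contains exactly one of $e$ and $f$. The graphs $H_1$ and $H_2$
obtained by contracting one side are thus matching covered. Moreover,
$m(H_i,e)=m(H_i-f)\ge2$, and likewise $m(H_i,f)\ge2$. Since
$ab\ge2a+2b-4$ for $a,b\ge2$,
\[
m(H)=\sum_{g\in\{e,f\}}m(H_1,g)\,m(H_2,g)
\ge\bigl(2m(H_1)-4\bigr)+\bigl(2m(H_2)-4\bigr).
\]
Bicontracting the only vertex of degree two of $H_i$ gives a graph
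$H_i'$ of minimum degree at least three, with $m(H_i')=m(H_i)\ge4$.
The orders $n_i$ of these graphs satisfy $n_1+n_2=n-2$. If $H_i'$ is
matching double-covered, then $m(H_i)\ge6$, and $m(H_i)\ge n_i/2$ by
induction. If not, then $m(H_i)\ge n_i/2+1$. In both cases
$2m(H_i)-4\ge n_i/2+1$, and so $m(H)\ge n/2+1$.

Assume now that $H$ has no such cut. Choose distinct $x,y$ such that
$H\setminus\{x,y\}$ has no perfect matching. Tutte's theorem gives a
set $S\supseteq\{x,y\}$ such that $H\setminus S$ has at least $s=|S|$
odd components. Each perfect matching of $H$ joins each of these
components to $S$. So there are exactly $s$ of them, and every edge at
$S$, being in a perfect matching, leads to one of them. As $H$ is
connected, $S$ is stable and $H\setminus S$ has no even component.

Let $X_1,\dots,X_s$ be the vertex sets of the components, $B$ the
frame, and $H_1,\dots,H_s$ the pieces. These graphs are matching
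covered by Observation~\ref{obs-frame}. Put $n_i=|X_i|+1=|V(H_i)|$ and
$k_i=|\delta(X_i)|$, so that $\sum n_i=n$ and $\sum k_i=|E(B)|$. As
$s\ge2$, we have $n_i<n$, and $B$ has no vertex of degree one. Also
$k_i\ne2$ by assumption. Hence $B$ and all the pieces have minimum
degree at least three. By Lemma~\ref{lm-bip} and the remark after it,
for every $i$,
\begin{equation}
\label{eq-degree}
m(B)\ge|E(B)|-s\ge k_i+3(s-1)-s>k_i.
\end{equation}

For $g\in\delta(X_i)$, let $\beta_g=m(B,g)$ and $\mu_g=m(H_i,g)$; both
are at least one. Summing over the perfect matchings $M$ of $B$, we
obtain from Observation~\ref{obs-frame} that
\begin{equation}
\label{eq-product}
m(H)=\sum_M\prod_{g\in M}\mu_g
\ge\sum_M\Bigl(1+\sum_{g\in M}(\mu_g-1)\Bigr)
=m(B)+\sum_{g\in E(B)}\beta_g(\mu_g-1).
\end{equation}
The edges of $\delta(X_i)$ contribute
\[
m(H_i)-k_i+\sum_{g\in\delta(X_i)}(\beta_g-1)(\mu_g-1)
\]
to the last sum, and we claim that this is at least $n_i/2+1-k_i$. If
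$H_i$ is not matching double-covered, the claim is immediate by
induction. Otherwise $m(H_i)\ge n_i/2$ and $\mu_g\ge2$ on
$\delta(X_i)$. The sum over $\delta(X_i)$ is then at least
$\sum_{g\in\delta(X_i)}(\beta_g-1)=m(B)-k_i$, which is positive
by~\eqref{eq-degree}. This proves the claim, and~\eqref{eq-product}
gives
\[
m(H)\ge n/2+m(B)-|E(B)|+s.
\]

If $B$ is not $K_{3,3}$, then $m(H)\ge n/2+1$ by Lemma~\ref{lm-bip}.
If $B$ is $K_{3,3}$, then $m(H)\ge n/2$. In this case all $\beta_g$
equal two, so every perfect matching of a piece extends to $H$ in at
least two ways. Since every edge of $H$ belongs to a piece, $H$ is
matching double-covered.
\end{proof}

\begin{corollary}
\label{cor-mc}
A matching covered graph with $n$ vertices, $d$ of which have degree
two, has at least $n/2-d$ perfect matchings.
\end{corollary}

\begin{proof}
By Observation~\ref{obs-bicontract}, at most $d$ bicontractions lead
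to a matching covered graph that has two vertices or has minimum
degree at least three. Its order $n'$ is at least $n-2d$. It has at
least $n'/2$ perfect matchings, trivially in the first case and by
Theorem~\ref{thm-mc} in the second.
\end{proof}

\section{$3$-edge-connected graphs}
\label{sec-3}

We return to cubic graphs, and first count the perfect matchings that
avoid a given edge.

\begin{lemma}
\label{lm-edge}
Let $G$ be a $3$-edge-connected cubic graph of order $n$, and let $e$
be an edge contained in no non-trivial $3$-edge-cut. Then $G-e$ is
matching covered, or $G-e-f$ is matching covered for some edge $f$.
Consequently, $m(G-e)\ge n/2-4$.
\end{lemma}

\begin{proof}
The last assertion follows from the first by Corollary~\ref{cor-mc}
with $d\le4$.

Suppose that an edge $f$ of $G-e$ lies in no perfect matching of
$G-e$. By Tutte's theorem, there is a set $S$ containing both ends of
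$f$ such that $(G-e)\setminus S$ has at least $|S|$ odd components.
Let $X_1,\dots,X_r$ be the vertex sets of all its components. At most
$3|S|-2$ edges of $G-e$ leave $S$, and $e$ belongs to at most two of
the cuts $\delta(X_i)$ of $G$. Therefore
\[
3|S|\le3r\le\sum_{i=1}^r|\delta(X_i)|\le(3|S|-2)+2,
\]
and equality holds throughout. So $r=|S|$, every $X_i$ is odd with
$|\delta(X_i)|=3$, the only edge inside $S$ is $f$, and $e$ joins two
different components. By the assumption on $e$, these two components
are single vertices.

We apply Observation~\ref{obs-frame} to the connected graph $G-e-f$
and the set $S$. Two of the pieces are double edges and the others are
cubic and bridgeless, so all of them are matching covered. It remains
to consider the frame $B$. Let $T$ be its color class other than $S$.
By Hall's theorem, every edge of $B$ lies in a perfect matching
provided that $|N(A)|>|A|$ for all $\varnothing\ne A\subsetneq T$,
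where $N(A)$ is the set of neighbors of $A$ in $B$.

Suppose that $|N(A)|\le|A|$, and let $A$ contain $j\le2$ ends of $e$.
The graph $B+e+f$ is cubic, and it is $3$-edge-connected because it is
a contraction of $G$. Exactly $3|A|-j$ of its edges join $A$ to
$N(A)$, so at most $j$ other edges are incident with $N(A)$. The only
further edge that can leave $A\cup N(A)$ is $e$, and it does so only
if $j=1$. Hence $A\cup N(A)$ is a side of an edge-cut of size at most
two, a contradiction.
\end{proof}

\begin{theorem}
\label{thm-3}
If $G$ is a $3$-edge-connected cubic graph of order $n$, then
$m(G)\ge3n/4-13/2$.
\end{theorem}

\begin{proof}
We use induction on $n$. The bound is negative for $n\le8$, so let
$n\ge10$; in particular, $G$ is simple. Choose an inclusion-minimal
set $X$ with $|X|\ge2$ and $|\delta(X)|=3$. Such a set exists, since
the complement of a vertex has both properties.

We claim that no edge of $G[X]$ lies in a non-trivial $3$-edge-cut
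$\delta(Y)$. Suppose that one does. Both $|X|$ and $|Y|$ are odd.
Replacing $Y$ by its complement if necessary, we may assume that the
non-empty set $X\cap Y$ has even size, and then so does $X\cup Y$. If
$X\cup Y=V(G)$, the complement of $Y$ contradicts the minimality of
$X$. Otherwise $\delta(X\cap Y)$ and $\delta(X\cup Y)$ are edge-cuts
of even size, so each has at least four edges. This is impossible,
because
\[
|\delta(X\cap Y)|+|\delta(X\cup Y)|\le|\delta(X)|+|\delta(Y)|=6.
\]
The claim follows. By Lemma~\ref{lm-edge}, any three edges
$e_1,e_2,e_3$ of $G[X]$ satisfy
\begin{equation}
\label{eq-three}
m(G-e_1)+m(G-e_2)+m(G-e_3)\ge3n/2-12.
\end{equation}

If $|X|\ge5$, some vertex has all three of its edges in $G[X]$. For
these edges the left side of~\eqref{eq-three} equals $2m(G)$, and so
$m(G)\ge3n/4-6$.

If $|X|=3$, then $G[X]$ is a triangle. Let $k$ be the number of
perfect matchings containing none of its edges. The other perfect
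matchings contain exactly one of its edges, and correspond bijectively
to the perfect matchings of the $3$-edge-connected cubic graph $G/X$.
If $k\ge2$, then $m(G)\ge m(G/X)+2$, and the bound follows by
induction. If $k\le1$, apply~\eqref{eq-three} to the edges of the
triangle. Its left side equals $2m(G)+k$, and so $m(G)\ge3n/4-13/2$.
\end{proof}

\section{Bridgeless graphs}
\label{sec-2}

It remains to deal with $2$-edge-cuts, which we do by a shortened form
of the argument in~\cite[Section~6]{EKSS}.

Let $G$ be a cubic bridgeless graph with a $2$-edge-cut whose sides
$A_1,A_2$ have sizes $n_1,n_2$. The two edges of the cut have no
common end, as the third edge at such an end would be a bridge. Let
$G_i$ be the cubic graph formed from $G[A_i]$ by adding an edge $e_i$
between their ends in $A_i$. Every edge-cut of $G_i$ has a side
$Y\subsetneq A_i$ containing at most one end of $e_i$, and $\delta(Y)$
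has the same size in $G_i$ as in $G$. Hence $G_i$ is bridgeless, and
it is $3$-edge-connected if $A_i$ is inclusion-minimal among the sides
of $2$-edge-cuts.

Put $a_i=m(G_i,e_i)\ge1$ and $b_i=m(G_i-e_i)\ge2$. By parity, a
perfect matching of $G$ contains both edges of the cut or neither, so
\begin{equation}
\label{eq-two}
m(G)=a_1a_2+b_1b_2.
\end{equation}
The next lemma and its proof are from~\cite{EKSS}.

\begin{lemma}
\label{lm-avoid}
If a cubic bridgeless graph $G$ has a $2$-edge-cut, then
$m(G-e)\ge3$ for each edge $e$.
\end{lemma}

\begin{proof}
We may assume that $e$ has an end in $A_1$. Let $e'=e_1$ if $e$ is in
the cut, and $e'=e$ otherwise. Take a perfect matching of $G_1$
avoiding both $e'$ and $e_1$, and a different one avoiding $e'$. The
first gives $b_2\ge2$ perfect matchings of $G-e$, and the second gives
at least one more.
\end{proof}

We can now complete the proof of Theorem~\ref{thm-EKSS}.

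\begin{theorem}
If $G$ is a cubic bridgeless graph of order $n$, then
$m(G)\ge3n/4-9$.
\end{theorem}

\begin{proof}
We use induction on $n$. By Theorem~\ref{thm-3}, we may assume that
$G$ has a $2$-edge-cut. Choose one with $A_1$ inclusion-minimal, so
that $G_1$ is $3$-edge-connected.

Suppose that $a_1\ge2$. Since $pq\ge p+2q-2$ for $p\ge2$ and $q\ge1$,
equation~\eqref{eq-two} gives $m(G)\ge m(G_1)+2m(G_2)-4$. We have
$m(G_2)\ge3$, and $m(G_2)\ge n_2/2$ by Theorem~\ref{thm-mc}. Hence
$2m(G_2)\ge\frac32\cdot\frac{n_2}2+\frac12\cdot3$. Applying
Theorem~\ref{thm-3} to $G_1$, we get
\[
m(G)\ge(3n_1/4-13/2)+(3n_2/4+3/2)-4=3n/4-9.
\]

Suppose now that $a_1=1$. Then~\eqref{eq-two} reads
\[
m(G)=m(G_2)+b_2\bigl(m(G_1)-2\bigr).
\]
As $G_1$ is not matching double-covered, Theorem~\ref{thm-mc} and
$m(G_1)\ge3$ give
\[
m(G_1)-2\ge\max\{n_1/2-1,\,1\}\ge n_1/4.
\]
If $b_2\ge3$, induction yields $m(G)\ge(3n_2/4-9)+3n_1/4=3n/4-9$. If
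$b_2=2$, then $G_2$ is $3$-edge-connected by Lemma~\ref{lm-avoid}, and
Theorem~\ref{thm-3} yields $m(G)\ge(3n_2/4-13/2)+(n_1-2)>3n/4-9$.
\end{proof}

\end{document}
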